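# A theory of pairs for arbitrary weakly o-minimal theories of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bar-Yehuda, Hasson and Peterzil described the pair formed by a non-valuational weakly o-minimal structure and its completion. We remove the non-valuational hypothesis, and we replace weak o-minimality by a uniform finiteness condition on open subsets of the line. We characterize when the theory of the pair has o-minimal open core. For weakly o-minimal theories we also characterize when the completion is again weakly o-minimal. This always holds for fields, but it can fail for groups with the exchange property. The counterexample answers a question of Acosta, Halevi, Hasson, Johnson and Peterzil.

## 1. Introduction

Throughout, $M$ is an $L$-structure expanding a nonzero densely ordered abelian group, and $T=\mathrm{Th}(M)$. "Definable" allows parameters. A *component* of a subset of the line is a maximal convex subset. The *open core* of a structure is the reduct generated by its definable open sets of all arities.

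A *cut* is a nonempty proper initial segment $C$ with no largest element. It is *Cauchy*, or non-valuational, if for every $\varepsilon>0$ there is $x\in C$ with $x+\varepsilon\notin C$. The Cauchy cuts form the Cauchy completion $M^c$, an ordered group in which $M$ is dense. The definable Cauchy cuts form a subgroup $\widehat M\supseteq M$.

We give $\widehat M$ the language $L^*$ consisting of $<,+,-,0$ and a predicate for the closure $\mathrm{cl}(X)\subseteq\widehat M^n$ of each $\emptyset$-definable $X\subseteq M^n$. The *pair* $(\widehat M,M)$ is the ordered group $\widehat M$ with a predicate $P$ for $M$ and the $L$-structure on $P$. If $(R,P)\equiv(\widehat M,M)$, then $R^*$ denotes the corresponding $L^*$-structure on $R$.

### Previous results

Suppose that $M$ is weakly o-minimal and *non-valuational*, that is, all its definable cuts are Cauchy. Wencel [We1] showed that $T$ is then weakly o-minimal, and he constructed an o-minimal structure on $\widehat M$. The main theorem of Bar-Yehuda, Hasson and Peterzil [BHP, Theorem 2] says that, for such $M$ and for $(R,P)\equiv(\widehat M,M)$:

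1. $T$ determines the theory of the pair.
2. Every formula is equivalent to a boolean combination of formulas $\exists z\in P^k\,\varphi(z,x)$ with $\varphi\in L^*$.
3. The pair induces no new structure on $P$ over parameters from $P$.
4. Every definable open set is definable in the o-minimal structure $R^*$.

Walsberg [Wa] constructed related o-minimal completions over dense archimedean groups, where again every cut is Cauchy.

In the valuational case, Acosta, Halevi, Hasson, Johnson and Peterzil [AHHJP] study $\widehat M$ as a union of imaginary sorts. For weakly o-minimal theories of fields they show that it is a real closed field in which derivatives of definable functions generically exist. Extending Johnson's exchange theorem [J], they also prove that such fields satisfy:

> **(E)** Every definable locally constant function $f:U\to\widehat M$, with $U\subseteq M$ open, has finite image.

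Here $f$ is called definable if $\{(x,y):y<f(x)\}$ is definable in $M$. They ask whether, for groups, exchange implies (E) [AHHJP, end of §4.1]. I know of no earlier description of the first-order theory of $\widehat M$, or of the pair, for general valuational $M$.

### New results

Our basic hypothesis is:

> **(U)** For every formula $\varphi(y,z)$ with $|y|=1$ there is $N$ such that the interior of each set $\varphi(M,m)$ has at most $N$ components.

Taking complements, one may equivalently bound the components of closures. Every weakly o-minimal theory satisfies (U). So does every theory all of whose models have o-minimal open core. By Lemma 2.2, (U) is preserved by naming Cauchy cuts.

**Theorem A.** *Assume (U), and let $(R,P)\equiv(\widehat M,M)$.*

1. *If $M\equiv N$ then $(\widehat M,M)\equiv(\widehat N,N)$. If $M\prec N$ then $(\widehat M,M)\prec(\widehat N,N)$.*
2. *Every $\emptyset$-definable subset of $R^n$ is a boolean combination of sets*
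$$\{x:\exists m\in P^k\ \ (x,0)\in\mathrm{cl}(X_m)\},$$
*where $(X_m)$ is a family of open subsets of $P^{n+1}$ that is $\emptyset$-definable in the $L$-structure $P$.*
3. *Every subset of $P^n$ definable in the pair over $A\subseteq P$ is $A$-definable in $P$.*
4. *Every definable closed subset of $R^n$ is a fibre of $\mathrm{cl}(X)$ for some open $X\subseteq P^l$ definable in $P$.*
5. *If $T$ is NIP, so is the pair.*

*If $T$ is weakly o-minimal, then the pair is interdefinable with $(R^*,P)$, the sets in (2) are defined by formulas $\exists z\in P^k\,\varphi(z,x)$ with $\varphi\in L^*$, and every definable open set is definable in $R^*$.*

**Theorem B.**

1. *Assume (U) and (E). Then $\widehat M$ eliminates quantifiers and has weakly o-minimal theory. Moreover, every model of $\mathrm{Th}(\widehat M,M)$ has weakly o-minimal open core.*
2. *For arbitrary $M$, all models of $\mathrm{Th}(\widehat M,M)$ have o-minimal open core if and only if $M$ satisfies (U) and all its definable cuts are Cauchy.*
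3. *If $T$ is weakly o-minimal, then $\widehat M$ is weakly o-minimal if and only if (E) holds or $\widehat M=M$.*

Theorems A and B(2) contain [BHP, Theorem 2], and B(2) gives the exact scope of its conclusion about the open core.

**Corollary C.** *Let $M$ expand an ordered field and have weakly o-minimal theory. Then $\widehat M$ has quantifier elimination and a weakly o-minimal theory depending only on $T$. All of [BHP, Theorem 2] holds for $M$, with "weakly o-minimal" in place of "o-minimal".*

**Theorem D.**

1. *There is a weakly o-minimal theory of ordered groups with the exchange property for which (E) fails and $\widehat M$ is not weakly o-minimal.*
2. *If $\widehat M$ is replaced by the set of all definable cuts, then Theorem A(1) fails for some weakly o-minimal theory.*

The back-and-forth in §3 follows the pattern of [vdD] and [BHP]. Lemma 2.2 is related to the preservation theorems for convex predicates in [BP, Ba, We2], but does not use them. Section 4 extends the open core theorem of Dolich, Miller and Steinhorn [DMS] to structures that are not definably complete.

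## 2. Naming a Cauchy cut

For $c\in M^c$ put $C_c=\{m\in M:m<c\}$. For a finite tuple $a$ from $M^c$, let $M_a$ be the expansion of $M$ by predicates for the cuts $C_{a_i}$. Say that $c$ is *inside* $U\subseteq M$ if $(u,v)\cap M\subseteq U$ for some $u,v\in M$ with $u<c<v$.

**Lemma 2.1.** *Assume (U), and let $c\in M^c\setminus\widehat M$.*

(a) *If $U$ is definable and open, then $c$ is inside exactly one of $U$ and $M\setminus\mathrm{cl}(U)$.*

(b) *If $(U_z)$ is a definable family of open sets and $c$ is inside $\bigcup_zU_z$, then $c$ is inside some $U_z$.*

*Proof.* In any partition of $M$ into finitely many definable convex sets, $c$ is inside one piece. Otherwise $C_c$ would be a union of pieces, hence definable. This gives (a).

For (b), take $u<c<v$ with $[u,v]\subseteq\bigcup_z U_z$. Let $G_\varepsilon$ be the interior of
$$\{y:(y-\varepsilon,y+\varepsilon)\subseteq U_z\text{ for some }z\}.$$
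These sets grow as $\varepsilon$ decreases, and they cover $[u,v]$. By (U), each has at most $N$ components for a fixed $N$.

On $[u,v]$, put $y\sim y'$ if the closed interval between $y$ and $y'$ lies in some $G_\varepsilon$. This is a definable equivalence relation with convex classes. It has at most $N$ classes, since any $N+1$ points lie in a single $G_\varepsilon$.

Hence there are $y\sim y'$ with $y<c<y'$, say $[y,y']\subseteq G_\varepsilon$. Choose $w\in[y,y']\cap M$ with $|w-c|<\varepsilon$. Then $c$ is inside $(w-\varepsilon,w+\varepsilon)$, which lies in some $U_z$. ∎

**Lemma 2.2.** *Let $C$ be a new unary predicate. To each $L(C)$-formula $\sigma(z)$ one can syntactically assign an $L$-formula $\sigma^\flat(y,z)$, defining an open set in $y$, with the following property. Whenever $M$ satisfies (U) and $c\in M^c\setminus\widehat M$,*
$$M_c\models\sigma(m)\iff c\text{ is inside }\sigma^\flat(M,m).$$
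*Moreover, if $M$ satisfies (U), then so does $M_a$ for every finite tuple $a$ from $M^c$.*

*Proof.* Leave atomic $L$-formulas unchanged, and translate $C(t(z))$ as $t(z)<y$. Translate conjunction by intersection, negation by the complement of the closure, and an existential quantifier by the union. The equivalence follows by induction from Lemma 2.1.

For the last assertion it suffices to add one cut $c\notin\widehat M$. Given $\sigma(x,z)$ with $|x|=1$, put
$$U_{x,m}=(\neg\sigma)^\flat(M,x,m),\qquad W_{y,m}=\{x:y\notin U_{x,m}\}.$$
Let $N$ be the bound given by (U) for the family $(W_{y,m})$.

If $\sigma(x,m)$ fails, then $x\notin W_{y,m}$ for all $y$ near $c$. If $\sigma(x,m)$ holds throughout an open interval $I$, then Lemma 2.1 shows that $c$ is inside the complement of $\bigcup_{x\in I}U_{x,m}$. So $I\subseteq W_{y,m}$ for all $y$ near $c$.

Suppose that the interior of $\sigma(M_c,m)$ has more than $N$ components. Then there are $I_0<x_1<I_1<\dots<x_N<I_N$, where the open intervals $I_j$ are contained in $\sigma(M_c,m)$ and the points $x_j$ lie outside it. The same pattern occurs in $W_{y,m}$ for $y$ near $c$, a contradiction. ∎

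## 3. Proof of Theorem A

In this section $T$ satisfies (U).

### Completeness

A *$T$-pair* is a structure $(R,P)$ satisfying (A1), (A2) and one of (A3a), (A3b).

- **(A1)** $R$ is an ordered abelian group, $P$ is a dense subgroup, and $P\models T$. Thus $R\subseteq P^c$.
- **(A2)** For each finite tuple $a$ from $R$, every Cauchy cut definable in $P_a$ is $C_b$ for some $b\in R$.
- **(A3a)** All the cuts $C_b$, for $b\in R$, are defined in $P$ by instances of one $L$-formula.
- **(A3b)** For no finite tuple $a$ from $R$ are all the cuts $C_b$ defined in $P_a$ by instances of one formula.

We call the alternative (A3a) or (A3b) the *kind* of the pair. Being a $T$-pair of a given kind is preserved by elementary equivalence.

The pair $(\widehat M,M)$ is a $T$-pair, because for $a$ in $\widehat M$ the structures $M_a$ and $M$ have the same definable families. Its kind depends only on $T$. Indeed, for fixed $\psi$ and $\varphi$, the statement "every Cauchy cut defined by an instance of $\psi$ is defined by an instance of $\varphi$" is an $L$-sentence.

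**Proposition 3.1.** *Let $(R,P)$ and $(R',P')$ be $T$-pairs of the same kind, and let $a\in R^n$, $a'\in (R')^n$. If $P_a\equiv P'_{a'}$, then $(R,P,a)\equiv(R',P',a')$.*

*Proof.* We may assume that both pairs are $\aleph_0$-saturated. The cut of an integer linear combination of $a$ is uniformly $\emptyset$-definable in $P_a$. It follows that $a$ and $a'$ satisfy the same atomic formulas. By symmetry, it remains to find, for each $b\in R$, some $b'\in R'$ with $P_{ab}\equiv P'_{a'b'}$.

Suppose first that $C_b=\psi(P_a,m)$ for some $\psi$ and $m$. By saturation choose $m'$ with $(P_a,m)\equiv(P'_{a'},m')$. Then $\psi(P'_{a'},m')$ is a Cauchy cut, and (A2) supplies $b'$.

Suppose now that $C_b$ is not definable in $P_a$. Then both pairs satisfy (A3b). Finitely many definable families can be merged into one, so saturation gives $e\in R'$ whose cut is not definable in $P'_{a'}$.

Consider the $\emptyset$-definable open sets of $P_a$ which have $b$ inside. They are nonempty and closed under finite intersection. By saturation, the corresponding sets of $P'_{a'}$ contain a common interval $(u,v)$. Choose $b'\in e+P'$ with $u<b'<v$. Its cut is not definable in $P'_{a'}$. By Lemma 2.2, applied to $P_a$ and $P'_{a'}$, every sentence true in $P_{ab}$ is true in $P'_{a'b'}$. ∎

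This proves **A(1)**. For its second assertion, use the map $\varphi(M,m)\mapsto\varphi(N,m)$ on definable Cauchy cuts.

Fix a $T$-pair $(R,P)$. By Proposition 3.1 and compactness, for every formula $\varphi(x,z)$ of the pair there is a formula $\sigma(z)$ such that
$$(R,P)\models\varphi(a,m)\iff P_a\models\sigma(m)\qquad(a\in R^n,\ m\in P^k).\tag{$*$}$$
The case $n=0$ gives **A(3)**.

For closed $F\subseteq R^n$, use the maximum norm to define
$$X(F)=\{(p,\varepsilon)\in P^{n+1}:\exists x\in F\ \ \|x-p\|<\varepsilon\}.$$
This set is open in $P^{n+1}$, and
$$F=\{x:(x,0)\in\mathrm{cl}\,X(F)\}.\tag{$**$}$$
If $F$ is definable over $A\subseteq P$, then $X(F)$ is $A$-definable in $P$. The same holds uniformly in families.

**Lemma 3.2.** *The structure $(R,P)$ satisfies (U), and each of its definable Cauchy cuts has a supremum in $R$.*

*Proof.* Let $F\subseteq R$ be closed and $a$-definable. By $(*)$, the open sets $F^\varepsilon=\{p:(p,\varepsilon)\in X(F)\}$ form a definable family in $P_a$. So they have at most $N$ components for some $N$.

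If $F$ had more than $N$ components, there would be $x_0<w_1<x_1<\dots<w_N<x_N$ with $x_i\in F$ and $w_i\in P\setminus F$. For small $\varepsilon$, the set $F^\varepsilon$ would omit every $w_i$ and contain points arbitrarily near every $x_i$. This is impossible.

So definable closed subsets of the line have finitely many components, in every model of the theory of the pair. Compactness gives (U). For the second assertion, apply $(*)$ and (A2) to the trace of the cut on $P$. ∎

### Free tuples

Write dcl for definable closure in the pair. By $(*)$, we have $b\in\mathrm{dcl}(aP)$ exactly when $C_b$ is definable in $P_a$.

Call $c\in R^r$ *free* if $c_i\notin\mathrm{dcl}(c_{<i}P)$ for all $i$. Every tuple $a$ has a free subtuple $c$, possibly empty, with $a\in\mathrm{dcl}(cP)$. If $c$ is free, so is every member of the dense set $c+P^r$.

A *box* is a product of nonempty bounded open intervals. A *$P$-box* is a box with endpoints in $P$, and we identify it with its tuple of endpoints.

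**Lemma 3.3.**

(a) *For every formula $\varphi(x,z)$ of the pair there is an $L$-formula $\theta(B,z)$ such that, for all free $c$ and all $m\in P^k$,*
$$\varphi(c,m)\iff c\in B\text{ for some $P$-box $B$ with }P\models\theta(B,m).$$

(b) *If $c\in R^r$ is free and $F\subseteq R^n$ is closed and $cP$-definable, then $F$ is the fibre $H_c$ of a closed $P$-definable set $H\subseteq R^{r+n}$.*

(c) *A tuple is free if and only if it lies in no closed nowhere dense $P$-definable set.*

*Proof.* (a) Use induction on $r=|x|$. The case $r=0$ is $(*)$. Write $c=(c',c_r)$ and take $\sigma$ as in $(*)$. By Lemma 2.2, $\varphi(c,m)$ holds exactly when some $P$-interval $I\ni c_r$ satisfies $I\cap P\subseteq\sigma^\flat(P_{c'},m)$. This inclusion is expressed by a formula of the pair in $(c';I,m)$. Apply the induction hypothesis to that formula.

(b) By (a), there is a formula $\theta(B,D)$ over $P$ such that a $P$-box $D$ misses $F$ exactly when $\theta(B,D)$ holds for some $P$-box $B\ni c$. Let $H$ be the complement of $\bigcup\{B\times D:\theta(B,D)\}$.

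(c) Suppose that a closed $P$-definable set contains a free tuple. By (a) it contains all free tuples in some box, and hence the whole box.

Conversely, let $i$ be least with $c_i\in\mathrm{dcl}(c_{<i}P)$. By (b), $\{c_i\}=H_{c_{<i}}$ for a closed $P$-definable set $H$. Then $c_{\le i}$ lies in the boundary of $H$, which is closed and nowhere dense. Take the product of this boundary with $R^{r-i}$. ∎

Part (b) and $(**)$ prove **A(4)**.

**Proof of A(2).** Call a set *special* if it is $\bigcup_{m\in P^k}F_m$ for a $\emptyset$-definable family of closed sets $F_m$. By $(**)$ and A(3), special sets have the required form. By compactness, it suffices to show that tuples $a,a'$ lying in the same special sets, in any model, have the same type.

Suppose that $\varphi(a)$ holds. Choose a free subtuple $c=a_J$ with $a\in\mathrm{dcl}(cP)$. By Lemma 3.3(c), the non-free tuples form a union of special sets. So $c'=a'_J$ is free.

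By Lemma 3.3(b), there are a $\emptyset$-definable family $(H_z)$ of closed sets and a tuple $m$ from $P$ with $(H_m)_c=\{a\}$. Let $\psi(u,z)$ be the formula
$$\forall x\,\big((u,x)\in H_z\to\varphi(x)\big),$$
and take $\theta$ for $\psi$ from Lemma 3.3(a). Consider the union of the closed sets
$$\{x:x_J\in\mathrm{cl}(B_0),\ (x_J,x)\in H_z\}$$
over all $z$ in $P$ and all $P$-boxes $B_0,B$ with $\mathrm{cl}(B_0)\subseteq B$ and $\theta(B,z)$. This union is special and contains $a$, so it contains $a'$. Since $c'$ is free, a tuple $z$ witnessing this satisfies $\psi(c',z)$. Hence $\varphi(a')$ holds. ∎

**Proof of A(5).** We adapt the case distinction of [GH]. By Lemma 3.3(c), freeness is invariant under permuting coordinates. Hence $A\mapsto\mathrm{dcl}(AP)$ is a pregeometry.

Suppose that the pair has the independence property. Then, in a sufficiently saturated model, some $\varphi(x,y)$ with $|x|=1$ shatters an indiscernible sequence $(b_i)_{i<\omega}$ of elements.

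Suppose first that all initial segments of the sequence are free. Take $a$ such that $\varphi(b_i,a)$ holds exactly for even $i$. At most $|a|$ of the $b_i$ lie in $\mathrm{dcl}(aP)$. For the others, Lemma 2.2 shows that $\varphi(b_i,a)$ holds exactly when $b_i$ is inside a fixed definable open set of $P_a$. The sequence is monotone, so this contradicts (U).

Otherwise, by indiscernibility, a tail of the sequence lies in the image of some $P^l$ under one definable function. So some formula shatters an infinite subset of $P^l$. Hence there are an indiscernible sequence $(m_i)$ in $P^l$ and a set $S$, definable in some $P_a$, that contains $m_i$ exactly for even $i$.

There is, however, a single $L$-formula such that $S$ agrees on each finite set with one of its instances. To see this, remove the cuts of $a$ one at a time. A definable cut is replaced by its definition. For a non-definable cut $c$, the formula $\sigma(z)$ agrees on any given finite set with $\sigma^\flat(y,z)$, for $y$ sufficiently near $c$. The resulting $L$-formula has unbounded alternation on $(m_i)$, so $T$ is not NIP. ∎

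**The weakly o-minimal case.** Weakly o-minimal theories are dp-minimal [DGL]. By [SW], every nonempty definable $X\subseteq P^n$ therefore satisfies $\dim(\overline X\setminus X)<\dim X$, where $\overline X$ is the closure in $P^n$. By induction on dimension, every $\emptyset$-definable $X$ is a boolean combination of closed $\emptyset$-definable sets. So $X=Y\cap P^n$ for a boolean combination $Y$ of the closure predicates of $L^*$. This gives interdefinability.

Each fibre $Y_m$ is a boolean combination of closed sets, so it has nowhere dense boundary. If $m$ is in $P$ and $X_m$ is open, the density of $P$ then gives $\mathrm{cl}(X_m)=\mathrm{cl}(\mathrm{int}\,Y_m)$. This set is $L^*$-definable uniformly in $m$. The remaining assertions of Theorem A now follow from A(2) and A(4). ∎

## 4. A criterion for weakly o-minimal open core

Call a set *constructible* if it is a boolean combination of definable closed sets.

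**Theorem 4.1.** *Let $R$ expand a nonzero densely ordered abelian group. Suppose that $R$ satisfies (U) and (E), and that every definable Cauchy cut has a supremum in $R$. If $Y$ is an $A$-definable coordinate projection of a constructible set, then $Y$ is a boolean combination of $A$-definable closed sets.*

We keep these hypotheses throughout the section. By (U), the finite members of a definable family of subsets of $R$ have bounded size.

A closed interval means $[s,t]$ with $s\le t$. To *shrink* a box is to replace it by a subbox. The space $R^0$ is a point. Let $\pi:R^{n+1}\to R^n$ omit the last coordinate. For $X\subseteq R^{n+1}$ and $I\subseteq R$, put
$$X[I]=\pi\big(X\cap(R^n\times I)\big).$$

**Lemma 4.2.** *Let $(X_t)$ be a definable family of nowhere dense subsets of $R^{n+1}$. There is $N$ such that, for every $t$ and every box $V$, there are no $N+1$ pairwise disjoint closed intervals $I$ with $X_t[I]$ dense in $V$.*

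*Proof.* Let $N$ bound the number of components of the sets
$$K_{t,V}=\mathrm{cl}\{y:\exists x\in V\ (x,y)\in X_t\}.$$
Suppose that $I_0<\dots<I_N$ is a counterexample. Since $X_t$ is nowhere dense, we can shrink $V$ and find open intervals $J_j$ between $I_{j-1}$ and $I_j$ such that $X_t$ misses each $V\times J_j$. Then $K_{t,V}$ meets every $I_j$ and misses every $J_j$, a contradiction. ∎

**Lemma 4.3.** *If a definable family of nowhere dense subsets of $R^n$ is directed under inclusion, then its union is nowhere dense.*

*Proof.* Use induction on $n$, the case $n=0$ being trivial. Suppose that $\bigcup_tX_t$ is dense in a box $V\times I\subseteq R^{n+1}$. Take $N$ from Lemma 4.2, and take disjoint nondegenerate closed intervals $I_0,\dots,I_N\subseteq I$.

The union of the sets $X_t[I_0]$ is dense in $V$. By induction, after shrinking $V$, a single $X_{t_0}[I_0]$ is dense in $V$. Repeat this for $I_1,\dots,I_N$. Any $X_t$ containing all the $X_{t_j}$ then contradicts Lemma 4.2. ∎

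**Lemma 4.4.** *For every $n$ the following hold.*

(a) *Let $(Z_t)_{t\in R}$ be a definable family of nowhere dense subsets of $R^n$ such that $t\mapsto Z_t$ is locally constant. Then $\bigcup_tZ_t$ is nowhere dense.*

(b) *Let $V\subseteq R^n$ be a box. Let $F$ be definable, nowhere dense and closed in $V\times R$, with $\pi(F)$ somewhere dense. Then $F$ contains the graph of a continuous definable function on a subbox of $V$.*

(c) *Let $F\subseteq R^{n+1}$ be definable, closed and nowhere dense. Every box in $R^n$ has a subbox over which $F$ is the union of the graphs of continuous definable functions $f_1<\dots<f_k$, with $k\ge0$.*

*Proof.* Statement (a) is trivial for $n=0$. We show that (a) implies (b), that (b) implies (c), and that together they imply (a) for $n+1$.

**(a) implies (b).** We first prove the following.

> (†) If $X\subseteq R^{n+1}$ is definable, $\pi(X)$ is somewhere dense and $\varepsilon>0$, then $X[I]$ is somewhere dense for some closed interval $I$ of length at most $\varepsilon$.

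Suppose not. Put $s\sim t$ if $X[I]$ is nowhere dense, where $I$ is the closed interval between $s$ and $t$. This is a definable equivalence relation with open convex classes. Let $Z_t=X[E_t]$, where $E_t$ is the class of $t$. By Lemma 4.3, applied to the closed subintervals of $E_t$, each $Z_t$ is nowhere dense. By (a), so is their union $\pi(X)$. This contradiction proves (†).

Call a closed interval $I$ *heavy at* $x\in V$ if $F[I]$ is dense in a neighbourhood of $x$. By (†), some interval is heavy at some point. By Lemma 4.2, we can choose disjoint intervals $I_1,\dots,I_k$, heavy at a common point, with $k$ as large as possible. Shrink $V$ so that they are heavy at every point of $V$, and replace $F$ by $F\cap(V\times I_1)$.

Now $\pi(F)$ is dense in $V$. Also, any two intervals $J,J'$ that are heavy at the same point must meet. Otherwise $J\cap I_1,\ J'\cap I_1,\ I_2,\dots,I_k$ would contradict the maximality of $k$ for the original $F$.

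Let $O_\varepsilon$ be the set of $x\in V$ at which some interval of length at most $\varepsilon$ is heavy. This set is open. It is dense in $V$, by (†) applied over each subbox. By Lemma 4.3, applied to the sets $V\setminus O_\varepsilon$, we can shrink $V$ so that $V\subseteq O_\varepsilon$ for every $\varepsilon>0$.

For $x\in V$, the intervals heavy at $x$ now meet pairwise and include arbitrarily short ones. So the points lying below the left endpoint of one of them form a definable Cauchy cut. Its supremum $g(x)$ lies in all of these intervals.

An interval heavy at $x$ is heavy at all nearby points, so $g$ is continuous. By the definition of heaviness, $(x,g(x))\in\mathrm{cl}(F)$. Hence the graph of $g$ lies in $F$.

**(b) implies (c).** Among the subboxes of the given box, choose $V$ and continuous definable functions $f_1<\dots<f_k$ on $V$ with graphs in $F$, with $k$ as large as possible. Lemma 4.2 bounds $k$. The sets
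$$F_\varepsilon=\{(x,y)\in F:x\in V,\ |y-f_i(x)|\ge\varepsilon\text{ for all }i\}$$
are closed in $V\times R$. By (b) and the maximality of $k$, each $\pi(F_\varepsilon)$ is nowhere dense. By Lemma 4.3, we can shrink $V$ to miss all these projections.

**(a) for $n+1$.** We may replace the sets $Z_t\subseteq R^{n+1}$ by their closures. For $x\in R^n$, let $D_x$ be the union of those fibres $(Z_t)_x$ that are finite. These fibres have bounded size, so $(D_x)$ is a definable family.

For fixed $x$ and $i$, the $i$-th element of a finite fibre $(Z_t)_x$ is a locally constant function of $t$ with open domain. By (E), each $D_x$ is finite. Hence $|D_x|\le N$ for a fixed $N$.

Suppose that $\bigcup_tZ_t$ is dense in a box $V\times I$. Take disjoint nondegenerate closed intervals $I_0,\dots,I_N\subseteq I$. By (a) for $n$, some $Z_t[I_0]\cap V$ is somewhere dense. By (b) and (c), we can shrink $V$ so that $(Z_t)_x$ is finite and meets $I_0$ for every $x\in V$. Repeating this for $I_1,\dots,I_N$ gives $x$ with $|D_x|>N$, a contradiction. ∎

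**Proof of Theorem 4.1.** We use the following consequence of Lemma 4.4(c).

> (‡) Let $Y\subseteq R^d\times R^e$ be definable. Suppose that each projection of $Y$ to the first $d$ coordinates together with one other is nowhere dense. Then every box in $R^d$ has a subbox $V$ over which $Y$ is a dense subset of a finite, possibly empty, union of disjoint graphs of continuous definable maps $V\to R^e$.

Indeed, apply Lemma 4.4(c) to the closures of these $e$ projections, and form all tuples $g$ of the resulting functions. Shrink $V$ until each set $\{x\in V:(x,g(x))\in Y\}$ is dense in $V$ or empty. Discard the maps $g$ for which it is empty.

Call a coordinate projection of a constructible set a *$\Sigma$-set*. These sets are closed under coordinate projections and under intersection with constructible sets.

*Step 1: a somewhere dense $\Sigma$-set has interior.* Write the set as a projection of a constructible set $X$. Enlarge the set of retained coordinates to a maximal one for which the image of $X$ is somewhere dense. Projections are open maps, so it suffices to show that this image has interior.

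By (‡), there are a box $V$ and a continuous map $g$ such that $\{x\in V:(x,g(x))\in X\}$ is dense in $V$. This set is a boolean combination of relatively closed subsets of $V$. So it has interior.

*Step 2: induction on dimension.* Let $\dim Y$ be the largest $d$ such that some coordinate projection of $Y$ to $R^d$ is somewhere dense, with $\dim\emptyset=-1$. Let $Y$ be a $\Sigma$-set of dimension $d\ge0$, and put $Z=\mathrm{cl}(\mathrm{cl}(Y)\setminus Y)$. We claim that $\dim Z<d$.

Take any coordinate projection $\rho$ to $R^d$ and any box in $R^d$. Apply (‡) to $Y$, obtaining a subbox $V$ and graphs $\Gamma_i$. Each $\Gamma_i$ is constructible. So $\rho(Y\cap\Gamma_i)$ is a $\Sigma$-set, and it is dense in $V$. By Step 1, we can shrink $V$ so that $Y\cap\rho^{-1}(V)$ is the whole union of these graphs over $V$.

This union is closed in the open set $\rho^{-1}(V)$, so $Z$ misses $\rho^{-1}(V)$. Thus $\rho(Z)$ is nowhere dense, which proves the claim.

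Finally,
$$Y=(\mathrm{cl}(Y)\setminus Z)\cup(Y\cap Z).$$
The set $Y\cap Z$ is a $\Sigma$-set of smaller dimension, defined over the same parameters as $Y$. The theorem follows by induction. ∎

## 5. Proofs of Theorem B and Corollary C

Let $f:U\to\widehat M$ be definable in $M$ and locally constant, with $U$ open. Let $\widetilde U$ be the union of the open intervals of $\widehat M$ on whose trace in $M$ the function $f$ is defined and constant. Then $f$ extends to a locally constant map $\tilde f:\widetilde U\to\widehat M$. This map is definable in the pair and has the same image as $f$.

**B(1).** Consider a locally constant function from an open subset of $\widehat M$ to $\widehat M$ that is definable in $(\widehat M,M)$. Its restriction to $M$ has the same image, and is definable in $M$ by $(*)$. So the pair satisfies (E). By Lemma 3.2, the sizes of these finite images are bounded in definable families. Hence (E) holds in every $(R,P)\equiv(\widehat M,M)$.

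By Lemma 3.2, Theorem 4.1 applies to $(R,P)$. So the sets definable in the open core are exactly the constructible sets. By (U), the constructible subsets of $R$ are finite unions of convex sets. Thus the open core and its reduct $R^*$ are weakly o-minimal.

Quantifier-free $L^*$-formulas define constructible sets. By $(**)$, every $\emptyset$-definable closed set is defined by an atomic $L^*$-formula. So Theorem 4.1, with $A=\emptyset$, gives quantifier elimination. ∎

**B(2).** Assume (U), and that all definable cuts are Cauchy. Let $S\subseteq\widehat M$ be nonempty, bounded above and definable in the pair. By $(*)$, the cut $\{m\in M:\exists s\in S\ m<s\}$ is definable in $M$. It gives a supremum for $S$ in $\widehat M$. So the pair is definably complete.

For $f$ as above, $\tilde f$ is therefore constant on each of the finitely many components of $\widetilde U$. Thus (E) holds. By B(1), the open core of every model is weakly o-minimal. It is also definably complete, and hence o-minimal.

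Conversely, suppose that all models have o-minimal open core. For definable open $U\subseteq M$, the set of points of $\widehat M$ inside $U$ is open, is uniformly definable in the pair, and has trace $U$. Compactness bounds its number of components in any definable family, which gives (U). If $U$ is a definable cut, this set has a supremum $b\in\widehat M$. Then $U=C_b$ is Cauchy. ∎

**B(3).** If $\widehat M=M$, then $\widehat M$ is a reduct of $M$. If (E) holds, apply B(1).

Conversely, suppose that $\widehat M\ne M$ is weakly o-minimal and that $f$ is a counterexample to (E). The graph of $\tilde f$ is closed in $\widetilde U\times\widehat M$, so it is definable in $\widehat M$ by Theorem A. Hence the infinite image of $f$ contains an interval $J$ of $\widehat M$.

Weakly o-minimal ordered groups are divisible [MMS]. So $\widehat M/M$ is torsion-free, and therefore infinite. Every coset of $M$ is dense.

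Given $k$, choose $m_1,\dots,m_k$ such that the values $f(m_i)$ lie in distinct cosets. Choose also disjoint open intervals $J_1,\dots,J_k\subseteq J$ with endpoints in $M$. Put
$$A_i=\{x:f(x)-f(m_i)\in M\},\qquad B_j=f^{-1}(J_j).$$
These sets belong to two fixed definable families of $M$. So each has at most $N$ components, with $N$ independent of $k$. Together they divide $M$ into at most $4kN+1$ convex pieces, on each of which membership in every $A_i$ and $B_j$ is constant. But the $k^2$ sets $A_i\cap B_j$ are nonempty and pairwise disjoint. This is impossible for large $k$. ∎

**Corollary C.** By [AHHJP, Theorem 2(1)], in a weakly o-minimal theory of ordered fields every definable locally constant function $M\to\widehat M$ has finite image.

This implies (E). Indeed, in an $\aleph_1$-saturated extension, a counterexample to (E) would have infinite image on some closed interval contained in its domain. Extending it by constants outside that interval would give a total counterexample. Now apply Theorems A and B(1). ∎

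## 6. Proof of Theorem D

### Exchange does not imply (E)

Let $T_0$ be the theory of nontrivial divisible centripetal contraction groups, in the language $\{<,+,-,0,\chi\}$. Kuhlmann [K] proved that $T_0$ is complete, eliminates quantifiers and is weakly o-minimal. Beyond this we use only that $\chi$ is surjective, preserves signs, and is constant between $x$ and $2x$ for each $x$.

Let $G\models T_0$ be countable. Then $G^c$ is divisible and each of its open intervals is uncountable. So $(G^c,G)$ is a $T_0$-pair of kind (A3b). The map $\chi$ extends to a $\emptyset$-definable map $G^c\to G$ that is locally constant off $0$.

Successively choose one element in each interval with endpoints in $G$, keeping the choices linearly independent over $G$. They span a dense $\mathbb Q$-subspace $M_0$ with $M_0\cap G=\{0\}$. Let $(R,P,M)$ be an $\aleph_0$-saturated elementary extension of $(G^c,G,M_0)$.

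Call a quantifier-free formula of $(R,<,+,-,0,\chi)$ *basic*. Our example is the ordered group $M$ with a predicate for the trace of each basic formula.

**(i)** *If $c$ is linearly independent over $P$, then every basic formula with parameters in $P$ has constant truth value near $c$.*

We check by induction that each term agrees near $c$ with $\ell(x)+p$, where $\ell$ is an integer linear form and $p\in P$. If $\ell=0$, the term is constant near $c$. If $\ell\ne0$, it is nonzero at $c$. In both cases its sign and its image under $\chi$ are constant near $c$. This gives both the induction step and (i).

**(ii)** *For each formula $\varphi(x,z)$ of $(R,P)$ there is a basic formula $\delta(x,z)$ equivalent to it for free $x$ and for $z$ in $P$.*

Take $\theta$ from Lemma 3.3(a). By quantifier elimination in $T_0$, choose $\delta$ equivalent in $P$ to "$x\in B$ for some box $B$ with $\theta(B,z)$". Let $c\in R^r$ be free. It is linearly independent over $P$, so (i) applies.

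If $\varphi(c,m)$ holds, then $\delta(x,m)$ holds at all points of $P^r$ near $c$, and hence at $c$. If $\varphi(c,m)$ fails, then by Lemma 3.3(a) it fails at all free tuples in a box $B'\ni c$. Free tuples are dense, so $B'$ meets no $B$ with $\theta(B,m)$. Hence $\delta(x,m)$ fails on $B'\cap P^r$, and so at $c$.

**(iii)** *Every tuple linearly independent over $P$ is free.*

Let $c$ be free and $b\in\mathrm{dcl}(cP)$. By (ii), $C_b$ is the trace on $P$ of a basic formula $\delta(c,y,m)$ with $m$ in $P$. Its truth value is not constant near $y=b$. By (i), $(c,b)$ is linearly dependent over $P$. The claim follows by induction on the length of the tuple.

**(iv)** *$M$ eliminates quantifiers, and its algebraic closure is the $\mathbb Q$-linear span.*

Let $a,a'$ be tuples from $M$ satisfying the same basic formulas, and let $b\in M$. Passing to corresponding $\mathbb Z$-bases of the groups they generate, we may assume that $a$ and $a'$ are linearly independent tuples. Since $M\cap P=\{0\}$, they are free by (iii). By (ii), they have the same type in $(R,P)$.

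If $b$ lies in the span of $a$, let $b'$ be the corresponding combination of $a'$. Otherwise, by (i), each basic formula true of $(a,b)$ holds of $(a,y)$ for all $y$ in some interval. It therefore holds of $(a',y)$ on some interval. By the density of $M$ and saturation, there is $b'\in M$ such that $(a',b')$ satisfies all these formulas.

This back-and-forth proves quantifier elimination. The same interval argument shows that no $b$ outside the span of $a$ is algebraic over $a$. In particular, exchange holds.

**(v)** *$\mathrm{Th}(M)$ is weakly o-minimal.*

We check by induction that each term $t(y)$ with parameters in $R$ has the form $ky+s(y)$, where $k\in\mathbb Z$ and $s$ is locally constant off a finite set. If $k\neq0$, the zeros of $t$ off that set are isolated, so there are finitely many by Lemma 3.2. Thus, for any $k$, both $\chi(t)$ and the sign of $t$ are locally constant off a finite set. This completes the induction.

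Consequently, subsets of $R$ defined by basic formulas with parameters have finite boundary. By Lemma 3.2, they are finite unions of convex sets. By (iv), $M$ is weakly o-minimal. Since $M$ is $\aleph_0$-saturated, its theory is weakly o-minimal too.

Finally, $M$ is dense in $R$, so the relation $y<\chi(x)$ defines a locally constant function $M^{>0}\to\widehat M$. Its image is $P^{>0}$, which is infinite and disjoint from $M$. So (E) fails and $\widehat M\ne M$. By B(3), $\widehat M$ is not weakly o-minimal. This proves **D(1)**, and answers the question of [AHHJP] negatively. ∎

### One cannot use all definable cuts

Let $M=\bigoplus_{i<\omega}\mathbb Qe_i$ with $0<e_0\ll e_1\ll\cdots$. Name the convex subgroups $H_n=\bigoplus_{i\le n}\mathbb Qe_i$. Expansions of o-minimal structures by convex sets are weakly o-minimal [BP], so $T$ is weakly o-minimal.

Any formula mentions only $H_0,\dots,H_n$ for some $n$. The corresponding reduct is a lexicographic product $Q\times H_n$, with $Q$ nonzero and divisible. It is elementarily equivalent to $\mathbb Q\times H_n$, in which every proper convex subgroup lies in $H_n$. Hence, in every $N\models T$, every proper definable convex subgroup lies in some $H_n$.

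Let $\overline N$ be the ordered set of all definable cuts of $N$. In $(\overline N,N)$, the formula
$$x\in P\ \wedge\ \exists b\,\big(|x|<b\ \wedge\ \forall y\in P\,(y<b\to 2y<b)\big)$$
therefore defines $\bigcup_nH_n$. This union is all of $N$ when $N=M$, but not when $N$ is $\aleph_0$-saturated. So $T$ does not determine the theory of $(\overline N,N)$. This proves **D(2)**. ∎
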